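\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Hidden symmetries and generic bifurcations:\\ a proof by counting eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A homogeneous coupled cell network has a semigroup of hidden symmetries. Rink and Sanders proved that, in the presence of such symmetry, a generic one-parameter steady state bifurcation occurs along an absolutely indecomposable subrepresentation, provided that no indecomposable summand of phase space is repeated. Schwenker, and Nijholt and Rink, removed this proviso. We give a short proof of the unrestricted theorem that uses only linear algebra and the Weierstrass approximation theorem. It rests on counting distinct eigenvalues, a count that does not change when a multiple of the identity is added. A network with three cells illustrates the argument.
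\end{abstract}

\section{Introduction}
Networks of interacting systems often bifurcate in ways that would be exceptional for a general differential equation. For homogeneous networks
\begin{equation}\label{network}
\dot x_i=f(x_{\sigma_1(i)},\ldots,x_{\sigma_n(i)})\quad\mbox{for } 1\le i\le N,
\end{equation}
Rink and Sanders \cite{RS} traced this behavior to symmetry. They related (\ref{network}) to a ``fundamental network'', whose vector fields are exactly those that commute with a representation $W$ of a semigroup. The linearization at a symmetric equilibrium is then an endomorphism of $W$, and steady states bifurcate along its generalized kernel. Their main theorem on bifurcations \cite[Theorem 6.2]{RS} says that in a generic one-parameter family this generalized kernel is always zero or absolutely indecomposable. It is the counterpart of a classical fact about compact groups \cite[Chapter XIII, Proposition 3.2]{GSS}.

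The theorem in \cite{RS} assumes that the indecomposable summands of $W$ are pairwise nonisomorphic. Its proof sorts the endomorphisms with the Krull--Schmidt theorem, block diagonalizes them with the implicit function theorem, computes co-dimensions from the structure of the endomorphism rings, and ends with Thom's transversality theorem. Schwenker \cite{Sch} removed the assumption by adding to this scheme a study of manifolds of matrices over $\R$, $\C$ and $\mathbb{H}$. His is the simplest earlier proof of the general statement that we know of. Nijholt and Rink \cite{NR} treat any number of parameters, as well as center subspaces, using Wedderburn's structure theorem and algebraic geometry.

In this paper we prove the one-parameter theorem, openness as well as density, for every $W$ and with none of these tools. We do not recover the further results of \cite{NR}. The idea is to look at the endomorphisms that have as many distinct eigenvalues as possible. Their generalized kernels are zero or absolutely indecomposable, since otherwise one could create an extra eigenvalue. A typical polynomial curve consists of such endomorphisms, apart from finitely many exceptions. Adding a small multiple of the identity makes the exceptions invertible and does not affect the number of eigenvalues elsewhere.

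Several ingredients are borrowed. Elements of a matrix algebra with a maximal number of eigenvalues are known in computational algebra as \emph{splitting elements}, and are used there to decompose algebras and representations, cf.\ \cite{Eb}, \cite{GI}. We detect them with Hermite's classical matrix of power sums, cf.\ \cite[Chapter 4]{BPR}. Perturbation by a scalar on an invariant summand is familiar from the theory for compact groups \cite{GSS}. Our contribution is to combine these with a scalar shift so that no co-dimension has to be computed, and to give a direct argument for openness.

We proceed as follows. Section \ref{sechidden} recalls where the symmetry comes from and serves only as motivation. Section \ref{secrep} fixes the terminology for representations. The theorem is stated and proved in Section \ref{secgeneric}, and Section \ref{secexample} works out an example.

\section{Hidden symmetry}\label{sechidden}
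Let the $x_i$ in (\ref{network}) lie in a finite dimensional real vector space $V$. By giving $f$ extra arguments on which it does not depend, we may assume that the maps $\sigma_j$ form a monoid $\Sigma$ under composition, with the identity map $e$ as unit. We view $V^n$ as the space of functions $X:\Sigma\to V$ and put, for $\sigma,\tau\in\Sigma$,
$$(A_\sigma X)(\tau):=X(\tau\sigma),\qquad \Gamma_f(X)(\tau):=f(A_\tau X),\qquad (\pi_ix)(\tau):=x_{\tau(i)}.$$
The vector field in (\ref{network}) is $\gamma_f(x)_i:=f(\pi_ix)$, and $\Gamma_f$ is its \emph{fundamental network}. The next statement and its proof are those of \cite[Section 3]{RS}, in this notation.

\begin{proposition}\label{hidden}
We have $A_e=I$, $A_\tau A_\sigma=A_{\tau\sigma}$ and $\Gamma_f\circ\pi_i=\pi_i\circ\gamma_f$. A map $\Gamma:V^n\to V^n$ commutes with all $A_\sigma$ if and only if $\Gamma=\Gamma_f$ for some $f$.
\end{proposition}
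\begin{proof}
The first two identities, and also $A_\tau\pi_i=\pi_{\tau(i)}$, follow by substitution. Hence $\Gamma_f(\pi_ix)(\tau)=f(\pi_{\tau(i)}x)=(\pi_i\gamma_f(x))(\tau)$, and
$$\Gamma_f(A_\sigma X)(\tau)=f(A_{\tau\sigma}X)=(A_\sigma\Gamma_f(X))(\tau).$$
If $\Gamma$ commutes with all $A_\sigma$, then $f(X):=\Gamma(X)(e)$ satisfies $f(A_\tau X)=(A_\tau\Gamma(X))(e)=\Gamma(X)(\tau)$.
\end{proof}

\begin{example}\label{running}
The three-element monoid called $\Sigma_1$ in \cite[Section 7.2]{RS} has the fundamental network
$$\dot X_1=f(X_1,X_2,X_3),\quad \dot X_2=f(X_2,X_2,X_2),\quad \dot X_3=f(X_3,X_2,X_2).$$
Its nontrivial symmetries are $X\mapsto(X_2,X_2,X_2)$ and $X\mapsto(X_3,X_2,X_2)$.
\end{example}

\section{Representations of semigroups}\label{secrep}
From now on, $\Sigma$ is any semigroup, acting by linear maps $A_\sigma$ on a real vector space $W$ of finite dimension $m\ge1$. A \emph{subrepresentation} is a subspace that every $A_\sigma$ maps into itself. An \emph{endomorphism} is a linear map $W\to W$ that commutes with every $A_\sigma$. The endomorphisms form a real algebra $\End(W)$, on which we fix a norm.

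For $L\in\End(W)$ we shall use the Fitting decomposition from linear algebra,
$$W=K(L)\oplus R(L),\quad\mbox{where } K(L):=\ker L^m \mbox{ and } R(L):=\im L^m.$$
The map $L$ is nilpotent on the \emph{generalized kernel} $K(L)$ and invertible on $R(L)$. Both spaces are subrepresentations, because $L^m$ commutes with the $A_\sigma$.

\begin{definition}
A nonzero representation $U$ is \emph{indecomposable} if it is not the direct sum of two nonzero subrepresentations. It is \emph{absolutely indecomposable} if, in addition, each of its endomorphisms is a real multiple of the identity plus a nilpotent map.
\end{definition}

In \cite{RS} the last condition is phrased as $\End(U)/\End^{\rm Nil}(U)\cong\R$, where $\End^{\rm Nil}(U)$ is the set of nilpotent endomorphisms. That clearly implies our condition. Conversely, under our condition ``nilpotent'', ``singular'' and ``traceless'' mean the same in $\End(U)$, so $\End^{\rm Nil}(U)$ is an ideal of co-dimension one.

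We write $\nu(L)$ for the number of distinct complex eigenvalues of $L$.

\begin{proposition}\label{criterion}
A nonzero representation $U$ with $\nu(B)=1$ for all $B\in\End(U)$ is absolutely indecomposable.
\end{proposition}
\begin{proof}
The projection belonging to a nontrivial decomposition of $U$ would be an endomorphism with the two eigenvalues $0$ and $1$. So $U$ is indecomposable. The only eigenvalue $\mu$ of an endomorphism $B$ equals its own complex conjugate, and $B-\mu I$ is nilpotent.
\end{proof}

\section{Generic steady state bifurcations}\label{secgeneric}
Let $J\subset\R$ be an open or a compact interval. We give the continuously differentiable curves $L:J\to\End(W)$ the Whitney $C^1$-topology. A basic neighborhood of $L$ thus consists of the curves $M$ with
\begin{equation}\label{close}
\|M(\lambda)-L(\lambda)\|+\|M'(\lambda)-L'(\lambda)\|<\varepsilon(\lambda)\quad\mbox{for all }\lambda\in J,
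\end{equation}
where $\varepsilon:J\to(0,\infty)$ is continuous. For compact $J$ this is the topology of the usual $C^1$-norm. For open $J$, see Remark \ref{topology}.

\begin{definition}
An endomorphism is \emph{good} if its generalized kernel is zero or absolutely indecomposable. As in \cite{RS}, a curve of endomorphisms is \emph{in general position} if all its values are good.
\end{definition}

\begin{theorem}\label{main}
For every finite dimensional real representation $W$ of a semigroup, the curves in general position form an open and dense subset of $C^1(J,\End(W))$. The same is true within the subspace of $C^\infty$ curves.
\end{theorem}

We prepare the proof with three lemmas. The first one accounts for openness.

\begin{lemma}\label{open}
The good endomorphisms form an open subset of $\End(W)$.
\end{lemma}
\begin{proof}
Let $L$ be good. For $M\in\End(W)$, consider the linear map
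$$K(L)\oplus R(L)\to W,\qquad (X,Y)\mapsto X+M^mY.$$
It is invertible for $M=L$, and hence for $M$ near $L$. For such $M$ we have $W=K(L)\oplus T$, where $T:=M^m(R(L))$ is a subrepresentation contained in $R(M)$. Since also $W=K(M)\oplus R(M)$, we obtain isomorphisms of representations
$$K(L)\cong W/T\cong K(M)\oplus\bigl(R(M)/T\bigr).$$
But $K(L)$ is zero or indecomposable, so $K(M)=0$ or $K(M)\cong K(L)$. In both cases $M$ is good.
\end{proof}

For density, we put
$$d:=\max\{\nu(L)\mid L\in\End(W)\}\le m$$
and call $L\in\End(W)$ \emph{splitting} if $\nu(L)=d$. Splitting endomorphisms exist by definition. Moreover, if $L$ is splitting, then so is $L-sI$ for every $s\in\R$.

\begin{lemma}\label{splitgood}
Every splitting endomorphism is good.
\end{lemma}
\begin{proof}
Let $L$ be splitting with $K(L)\ne0$, so that $L|_{R(L)}$ has $d-1$ distinct eigenvalues. Given $B\in\End(K(L))$, choose $c\in\R$ so that $B+cI$ has no eigenvalue in common with $L|_{R(L)}$. Then
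$$(B+cI)\oplus L|_{R(L)}\in\End(W)$$
has $\nu(B)+d-1$ distinct eigenvalues. The maximality of $d$ forces $\nu(B)=1$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{lemma}\label{hermite}
There is a real polynomial function $\Delta$ on $\End(W)$ such that $L$ is splitting if and only if $\Delta(L)\neq0$.
\end{lemma}
\begin{proof}
Let $\Delta(L)$ be the determinant of the $d\times d$ matrix $H:=(\tr L^{i+j})_{0\le i,j<d}$. If $L$ has the distinct eigenvalues $\mu_1,\ldots,\mu_r$, with algebraic multiplicities $m_1,\ldots,m_r$, then $\tr L^{i+j}=\sum_k\mu_k^i\,m_k\,\mu_k^j$. In other words,
$$H=Z\,{\rm diag}(m_1,\ldots,m_r)\,Z^T$$
for the $d\times r$ Vandermonde matrix $Z=(\mu_k^i)$. So $H$ is singular if $r<d$ and invertible if $r=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Openness.} For a nonempty set $F$ that is closed in $J$, let $\mathcal G(F)$ be the set of curves that are good at every point of $F$. The set $\mathcal B$ of endomorphisms that are not good is closed by Lemma \ref{open}. So for $L\in\mathcal G(F)$ the continuous function
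$$\varepsilon(\lambda):=\min\{1,\dist(L(\lambda),\mathcal B)\}+\dist(\lambda,F)$$
is positive on $J$, and every curve $M$ with $\|M-L\|<\varepsilon$ lies in $\mathcal G(F)$. Hence $\mathcal G(F)$ is open, and in particular so is $\mathcal G(J)$.

\medskip\noindent
\emph{Density for compact $J$.} Let $L$ be a curve. Applying the Weierstrass theorem to $L'$ and integrating, we find a polynomial curve $P:\R\to\End(W)$ that is as $C^1$-close to $L$ on $J$ as we like. Fix $\lambda_*\in J$ and a splitting endomorphism $S$. The polynomial
$$t\mapsto\Delta\bigl(P(\lambda_*)+t(S-P(\lambda_*))\bigr)$$
is nonzero at $t=1$, and therefore at all small $t>0$. After adding a small constant to $P$, we may thus assume that $\Delta(P(\lambda_*))\ne0$.

Now the polynomial $\Delta\circ P$ has only finitely many real zeros $\lambda_1,\ldots,\lambda_p$. Choose an arbitrarily small $s\in\R$ that is not an eigenvalue of any of $P(\lambda_1),\ldots,P(\lambda_p)$, and set
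$$Q(\lambda):=P(\lambda)-sI.$$
Then $Q(\lambda)$ is invertible at $\lambda_1,\ldots,\lambda_p$ and splitting at all other $\lambda$. By Lemma \ref{splitgood}, the polynomial curve $Q$ is in general position.

\medskip\noindent
\emph{Density for open $J$.} This follows by patching. Write $J$ as the union of intervals $J_k=[t_k,t_{k+1}]$, where $(t_k)_{k\in\Z}$ is strictly increasing. Let $\widehat J_k$ be $J_k$ together with the adjacent closed third of each of its two neighbors, and let $\chi_k$ be a smooth function with support in $\widehat J_k$ that equals $1$ on $J_k$. The intervals $\widehat J_k$ with $k$ even are disjoint and form a locally finite family.

Given $L$ and $\varepsilon$, the compact case provides polynomial curves $Q_k$ in general position, so $C^1$-close to $L$ on $\widehat J_k$ that
$$M:=L+\sum_{k\ {\rm even}}\chi_k\,(Q_k-L)$$
satisfies (\ref{close}). For even $k$ we have $M=Q_k$ on $J_k$. So the open set $\mathcal G(\bigcup_{k\ {\rm even}}J_k)$ is dense, and likewise for odd $k$. The intersection of these two open dense sets is dense, and it equals $\mathcal G(J)$.

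All these perturbations take smooth curves to smooth curves, so the argument also proves the last assertion.
\end{proof}

\begin{remark}\label{topology}
In \cite{RS} the interval is open and the version of the $C^1$-topology is not specified. Density in the Whitney topology implies density in the coarser topologies of uniform and of locally uniform $C^1$-convergence. Openness is false for those two, even under the assumption of \cite{RS}. Indeed, let $\Z_3$ act on $W=\R^2$ by rotations, so that $W$ is indecomposable but not absolutely so. The curve $\lambda\mapsto\lambda I$ on $(0,1)$ is in general position, while $\lambda\mapsto(\lambda-s)I$ is not for any $0<s<1$.
\end{remark}

Let us also deduce the version for vector fields, which is \cite[Corollary 6.6]{RS} with the kernel understood as the generalized kernel. Let $X_0\in W$ be fixed by all $A_\sigma$. Let $E$ be the space of smooth maps $\Gamma:W\times J\to W$ with
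$$\Gamma(X_0;\lambda)=0\quad\mbox{and}\quad\Gamma(A_\sigma X;\lambda)=A_\sigma\Gamma(X;\lambda)\quad\mbox{for all }\sigma,X,\lambda.$$
A basic $C^1$-neighborhood of $\Gamma$ is given by a compact set $C\subset W$ and a continuous $\varepsilon:J\to(0,\infty)$. It consists of the maps whose values and first derivatives differ from those of $\Gamma$ by less than $\varepsilon(\lambda)$ at all $(X;\lambda)\in C\times J$.

\begin{corollary}
The families $\Gamma$ for which $D_X\Gamma(X_0;\lambda)$ is good for all $\lambda\in J$ form an open and dense subset of $E$.
\end{corollary}
\begin{proof}
By the chain rule, $L(\lambda):=D_X\Gamma(X_0;\lambda)$ is a smooth curve in $\End(W)$. Openness follows because the first step of the proof above used only a bound on $\|M-L\|$. For density, take a smooth curve $M$ in general position near $L$. The family
$$\Gamma(X;\lambda)+(M(\lambda)-L(\lambda))(X-X_0)$$
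belongs to $E$ and has linearization $M$ at $X_0$. It lies in any prescribed neighborhood of $\Gamma$ once $M$ is close enough to $L$.
\end{proof}

\section{A monoid network with three cells}\label{secexample}
We return to Example \ref{running}, with $V=\R^q$. By Proposition \ref{hidden}, the endomorphisms of $W=V^3$ are the maps $\Gamma_f$ with $f(X)=aX_1+bX_2+cX_3$ for $q\times q$ matrices $a,b,c$, that is,
$$L=\begin{pmatrix}a&b&c\\0&a+b+c&0\\0&b+c&a\end{pmatrix}.$$
The eigenvalues of $L$ are those of $a$, taken twice, and those of $a+b+c$. Hence $d=2q$.

For $q=1$ one finds $\Delta(L)=2(b+c)^2$. A singular splitting endomorphism has either $a=0$ and generalized kernel $\{X_2=0\}$, or $a+b+c=0$ and generalized kernel $\{X_1=X_2=X_3\}$. These are the two absolutely indecomposable summands found in \cite{RS}. Our proof first perturbs a curve so that $b+c$ has finitely many zeros, and then shifts $a$ so that it vanishes at none of them.

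For $q\ge2$ the representation is a sum of $q$ copies of the previous one, so the assumption of \cite{RS} fails. The argument is unchanged. If $L$ is splitting and singular, then $0$ is a simple eigenvalue of one of $a$ and $a+b+c$, and the other matrix is invertible. The generalized kernel accordingly has dimension two or one, and it is absolutely indecomposable by Lemma \ref{splitgood}.

\end{document}
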